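\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ct}{ct}

\title{Classical freeness of the $\W_3$ minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B.~Feigin and E.~Frenkel explained the Gordon identities through the
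classical limit of the relation defining a Virasoro minimal model
$(2,2n+1)$. J.~van Ekeren and R.~Heluani showed that these are the only
Virasoro minimal models which are classically free, that is, whose
associated graded algebra is the arc algebra of their $C_2$-algebra.
In this paper we solve the corresponding problem for Zamolodchikov's
algebra $\W_3$: the minimal model $(p,p')$, $3\le p<p'$, is classically
free if and only if $p=3$. Following A.~Meurman and M.~Primc, we
determine leading terms of relations. We then show by a count that no further
relations occur. The count takes place in a representation of a rational
Cherednik algebra. As a consequence we obtain a Rogers-Ramanujan type
identity for colored partitions for every modulus $\ge5$ not divisible
by $3$.
\end{abstract}

\maketitle

\section*{Introduction}

B.~Feigin and E.~Frenkel studied in \cite{FFr} the vacuum module of the
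Virasoro minimal model $(2,2n+1)$. If the operators $L_{-i-2}$ are replaced
by commuting variables $x_i$, the singular vector gives the relation
\[
x(z)^n=0,\qquad x(z)=\sum_{i\ge0}x_iz^i .
\]
The leading terms of its coefficients reduce the
Poincar\'e-Birkhoff-Witt spanning set to a set of monomials with difference
conditions, and Gordon's identity shows that what remains is a basis. So the
associated graded space of the module is the algebra of functions on the arc
space of the fat point $x^n=0$ (cf.\ \cite{BMS}). A vertex algebra whose
associated graded is the arc algebra of its $C_2$-algebra is now called
classically free. J.~van Ekeren and R.~Heluani met this property in their
work on chiral homology, and proved in \cite{EH} that no other Virasoro
minimal model has it.

The models $(2,2n+1)$ belong to the boundary admissible levels, and classical
freeness has been expected for other vertex algebras at such levels. In
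particular, M.~J.~Kang, C.~Lawrie and J.~Song \cite{KLS} conjectured that the
characters of the vertex algebras of Argyres-Douglas theories, among them the
$\W_3$ minimal models $(3,p')$, are Hilbert series of arc algebras.
T.~Arakawa and X.~Dai \cite{AD} recently proved classical freeness for affine
$\mathfrak{sl}_2$ at the boundary admissible levels. For affine
$\mathfrak{sl}_3$, however, it fails at the boundary admissible level $-9/4$
\cite{C}. In this paper we decide the question for all $\W_3$ minimal models.

To state the result, let $3\le p<p'$ be coprime integers and set
\[
c=50-24\Bigl(\frac p{p'}+\frac{p'}p\Bigr),\qquad \beta=\frac{16}{22+5c}.
\]
We leave aside the pairs $(3,4)$ and $(3,5)$. Their minimal models are $\C$
and the Virasoro model $(2,5)$, both known to be classically free. Let $\W$ be
the universal $\W_3$ vertex algebra of central charge $c$ \cite{Z}. It is
freely generated by a Virasoro field $L$ and a field $W$ of weight $3$, with
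\begin{align*}
[L_m,W_n]&=(2m-n)W_{m+n},\\
[W_m,W_n]&=\tfrac c{360}m(m^2-1)(m^2-4)\delta_{m+n,0}+\beta(m-n)\Lambda_{m+n}\\
&\quad+(m-n)\bigl(\tfrac1{15}(m+n+2)(m+n+3)-\tfrac16(m+2)(n+2)\bigr)L_{m+n},\\
\Lambda_m&=\sum_{j\le-2}L_jL_{m-j}+\sum_{j\ge-1}L_{m-j}L_j
-\tfrac3{10}(m+2)(m+3)L_m .
\end{align*}
The minimal model is $V=\W/N$, where $N$ is the maximal ideal.

Let $\cS=\C[x_i,y_i\mid i\ge0]$. We say that the monomial
$x_{i_1}\cdots x_{i_a}y_{j_1}\cdots y_{j_b}$ has \emph{spin} $2a+3b$,
\emph{order} $i_1+\dots+i_a+j_1+\dots+j_b$, and \emph{weight} equal to the sum
of its spin and its order. We give the same order to the vector
\[
L_{-i_1-2}\cdots L_{-i_a-2}W_{-j_1-3}\cdots W_{-j_b-3}\one .
\]
The vectors of order $\ge s$ span the term $F^s$ of Li's filtration of $\W$
\cite{L}. We have $\gr\W=\cS$ and $\gr V=\cS/\gr N$, and the ideal $\gr N$ is
stable under the derivation $\partial$ induced by $L_{-1}$.

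For $A=\C[x,y]/I$, the arc algebra $J_\infty A$ is the quotient of $\cS$ by
the coefficients of all the series $f(x(z),y(z))=e^{z\partial}f(x_0,y_0)$,
$f\in I$. We identify $x=x_0$ and $y=y_0$. The $C_2$-algebra of $V$ is the
part of $\gr V$ of order zero. So $V$ is classically free if $\gr N$ is
generated, as a differential ideal, by its elements of order zero.

For a positive integer $k$ not divisible by $3$ set $\kappa=k/3$ and
\[
(1+x\zeta^2+y\zeta^3)^{\kappa}=\sum_{j\ge0}f_j(x,y)\zeta^j,\qquad
R=\C[x,y]/(f_{k+1},f_{k+2}).
\]
For example, if $k=4$, then $R=\C[x,y]/(xy,\,y^2-\frac29x^3)$.

Our main result is the following:

\begin{thmA}
The $\W_3$ minimal model $V$ with parameters $(p,p')$ is classically free if
and only if $p=3$. If $(p,p')=(3,k+3)$, then the $C_2$-algebra of $V$ is
isomorphic to $R$, and $\gr V\cong J_\infty R$.
\end{thmA}

We know of no earlier proof of classical freeness for any of the models
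$(3,p')$, $p'\ge7$.

Our use of leading terms follows the construction by A.~Meurman and M.~Primc
of a basis of the basic $\mathfrak{sl}(3,\C)^\sim$-module \cite{MP}. They
generate relations from one singular vector, and adjoin the additional leading
terms which appear when relations are combined. They then show that nothing is
missing by proving an inequality which a direct count turns into an equality.

In our case the singular vector $v$ and the vector $W_{-1}v$ give the
relations $f_{k+1}$ and $f_{k+2}$ (Proposition~\ref{rel}). By combining them
we get the leading terms $x^ay^b$, $a+3b\ge k$ (Lemma~\ref{lead}). These
leading terms give a spanning set of $R^{\otimes r}$ for every $r$
(Proposition~\ref{span}), and so an upper bound for $J_\infty R$. Here we use
the fusion products of \cite{FL}, \cite{FF} and the functional models of
\cite{SF}. The inequality compares the degrees of the spanning vectors with
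the degrees of a basis of a free module, which is supplied by the theorems of
P.~Etingof, E.~Gorsky and I.~Losev \cite{EGL}. Two counts
(Lemmas~\ref{count1} and~\ref{count2}) show that equality holds, and this
identifies the upper bound with the character of $V$ (Theorem~\ref{fin}). For
$p\ge4$ the vector $W_{-2}v$ gives a relation which does not come from the
$C_2$-algebra (Proposition~\ref{notfree}).

The two expressions for the character give a combinatorial identity for each
modulus $k+3$ (Theorem~B). Its product side is that of an $A_2$
Andrews-Gordon identity \cite{ASW}, \cite{W}, but its sum side is different.
For the modulus $7$, sums with the same quadratic form appear in \cite{FFW}.
The Hilbert series which we take from \cite{EGL} are colored invariants of
torus knots, and a related passage from such invariants to characters of
$\W$-algebras is due to S.~Kanade \cite{Ka}.

\section*{The relations of the vacuum module}

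We write $(q)_n=(1-q)\cdots(1-q^n)$, with $1/(q)_n=0$ for $n<0$, and
$\qb nm$ for the Gaussian binomial coefficient. By $\ch$ we denote the Hilbert
series with respect to weight. Let
$Q=\{\lambda\in\Z^3\mid\lambda_1+\lambda_2+\lambda_3=0\}$ and
$\rho=(1,0,-1)$. By \cite{FKW} and \cite{A1},
\begin{equation}\label{char}
\ch V=\frac1{(q)_\infty^2}\sum_{\sigma\in S_3}\ \sum_{\lambda\in\sigma\rho+pQ}
\sgn(\sigma)\,q^{\frac{p'}{2p}(|\lambda|^2-2)-(\lambda,\rho)+2}.
\end{equation}
The double sum is the normalized Weyl-Kac numerator of the vacuum
$A_2^{(1)}$-module of level $p-3$, specialized by
$e^{-\alpha_0}\mapsto q^{p'-2}$ and $e^{-\alpha_1},e^{-\alpha_2}\mapsto q$.
So for $p=3$ the denominator identity (cf.\ \cite{K}) gives
\begin{equation}\label{prod}
\ch V=\prod_{j\not\equiv0,\pm1}(1-q^j)^{-1}
\prod_{j\not\equiv0,\pm1,\pm2}(1-q^j)^{-1},
\end{equation}
where $j\ge1$ and the congruences are modulo $p'$.

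Set $\Delta=(p-2)(p'-2)$. The automorphism $W\mapsto-W$ of $\W$ preserves
$N$. We refer to its eigenvalues as parities.

\begin{lemma}\label{low}
We have $N_j=0$ for $j<\Delta$, and $N_\Delta$ is spanned by one vector $v$.
This vector is annihilated by $L_m$ and $W_{m-1}$ for all $m\ge1$. If $p=3$,
then $\dim N_{\Delta+2}=3$.
\end{lemma}

\begin{proof}
The elements of the finite Weyl group contribute
$(1-q)^2(1-q^2)/(q)_\infty^2=\ch\W$ to \eqref{char}. The reflection $s_0$
contributes $-q^\Delta$ to the numerator. Every other element is above $s_0$
in the Bruhat order, and so contributes a higher power of $q$. This proves the
first statement. Positive modes annihilate $v$ because of its weight, and
$W_0$ does so because it changes parity. For $p=3$ the formula \eqref{prod}
gives
\[
\ch V=(1-q^\Delta)(1-q^{\Delta+1})^2(1-q^{\Delta+2})^2\ch\W+O(q^{\Delta+3}),
\]
and hence $\ch N=q^\Delta(1+2q+3q^2+\cdots)$.
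\end{proof}

Set $\gamma=2\beta(\Delta+\frac15)-\frac15$. Since
$\Lambda_0v=\Delta(\Delta+\frac15)v$ and
$\Lambda_{-1}v=2(\Delta+\frac15)L_{-1}v$, the commutation relations give
\begin{equation}\label{ww}
W_1W_{-1}v=\Delta\gamma v,\qquad W_0W_{-1}v=\gamma L_{-1}v,\qquad
W_2W_{-2}v=2\Delta(\gamma+1)v .
\end{equation}
Note also that for any number $u>5$, the values $\Delta=u-2$ and
$c=50-24(3/u+u/3)$ give
\begin{equation}\label{bdry}
\beta=\frac{-2u}{(u-5)(5u-9)},\qquad
\gamma=-\frac{u-1}{u-5}=-\frac{\Delta+1}{\Delta-3}.
\end{equation}

\begin{lemma}\label{symbol}
The image $\bar v$ of $v$ in $\W/F^1=\C[x,y]$ is not zero. The operator
$W_{-1}$ acts on $\C[x,y]$ as $D=3y\partial_x+2\beta x^2\partial_y$, and
$W_{-2}$ maps $\W$ into $F^1$.
\end{lemma}

\begin{proof}
Let $G_n$ be the span of the monomial vectors of spin $\le n$. In weight $j$
we have $F^s=G_{j-s}$. The modes of an element of $G_n$ map $G_{n'}$ to
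$G_{n+n'}$, and its modes $a_{(i)}$, $i\ge0$, map it to $G_{n+n'-1}$
(cf.\ \cite{L}, \cite{A2}).

If $a$ and $b$ are generators of weights $n$ and $n'$, then
$a_{(i)}b\in G_{n+n'-2}$ for all $i\ge0$. For $i\ge1$ this follows from the
weight, and $a_{(0)}b$ is in each case a derivative. By the commutator formula,
the operators $L_m$ and $W_{m-1}$, $m\ge-1$, therefore map $F^s$ to $F^{s-m}$
and induce derivations of $\cS$ which lower the order by $m$. Applying them to
$L_{-m-2}\one$ and $W_{-m-3}\one$, we see that for $m\ge0$ they act on
polynomials in the variables $x_i,y_i$, $i\le m$, as
\[
(m+1)(2x_0\partial_{x_m}+3y_0\partial_{y_m})\quad\text{and}\quad
(m+1)(3y_0\partial_{x_m}+2\beta x_0^2\partial_{y_m}).
\]
This proves the statements about $W_{-1}$ and $W_{-2}$.

Let $m$ be the largest index of a variable which occurs in the symbol of $v$
in $\cS$. If $m\ge1$, then both derivations annihilate the symbol. Since
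$4\beta x_0^3-9y_0^2\ne0$, the symbol depends on neither $x_m$ nor $y_m$, a
contradiction. So the symbol has order zero.
\end{proof}

\begin{proposition}\label{notfree}
If $V$ is classically free, then $p=3$.
\end{proposition}

\begin{proof}
A nonconstant monomial has weight $\ge2$, and a monomial of positive order has
weight $\ge3$. So if $V$ is classically free, each homogeneous element of
$\gr N$ of weight $\Delta+2$ and positive order lies in
$\partial(\gr N_{\Delta+1})$. By induction on the filtration,
$N_{\Delta+2}\cap F^1\subset L_{-1}N_{\Delta+1}$.

By Lemma~\ref{symbol} we thus have $W_{-2}v=L_{-1}v'$ for some
$v'\in N_{\Delta+1}$, and we may take $v'$ of parity opposite to that of $v$.
Then $L_1v'=0$, and by applying $L_1$ we get $4W_{-1}v=2(\Delta+1)v'$. Hence
\[
(\Delta+1)W_{-2}v=2L_{-1}W_{-1}v .
\]
Now apply $W_2$. Since $[W_2,L_{-1}]=4W_1$, the relations \eqref{ww} give
$(\Delta+1)(\gamma+1)=4\gamma$, that is,
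$\gamma=-(\Delta+1)/(\Delta-3)$. For a given $\Delta$ the number $\gamma$
determines $c$. So by \eqref{bdry} we have $c=50-24(3/u+u/3)$ with
$u=\Delta+2\geq 7$. This means that $p/p'=3/u$, and $p$ divides $3$.
\end{proof}

From now on $p=3$ and $p'=u=k+3$, so that $\Delta=k+1$.

\begin{proposition}\label{rel}
After rescaling the variables $y_i$ by a common factor, $f_{k+1}$ and
$f_{k+2}$ lie in $\gr N$. In particular, $\gr V$ is a quotient of
$J_\infty R$.
\end{proposition}

\begin{proof}
By \eqref{ww} and \eqref{bdry} we have $W_{-1}v\ne0$. The operator $L_{-1}$ is
injective in positive weights and has its image in $F^1$, while the image of
$L_{-2}v$ in $\C[x,y]$ is $x\bar v\neq0$. By Lemma~\ref{low} and parity, the
vectors $L_{-2}v$, $L_{-1}^2v$ and $L_{-1}W_{-1}v$ form a basis of
$N_{\Delta+2}$, and
\[
W_{-1}^2v=\alpha L_{-2}v+\alpha'L_{-1}^2v
\]
for some $\alpha,\alpha'\in\C$. By applying $L_1$ and $L_2$ we get
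\[
3\gamma=3\alpha+(4\Delta+2)\alpha',\qquad
5\Delta\gamma=(4\Delta+\tfrac c2)\alpha+6\Delta\alpha' .
\]
Elimination of $\alpha'$ gives
$2(5u-12)\Delta\gamma=\alpha(5u-9)(5u-12)/u$, and so
$\alpha=\beta\Delta(\Delta+1)$ by \eqref{bdry}. Hence
$D^2\bar v=\beta(k+1)(k+2)x\bar v$.

Choose $\varepsilon$ with $\varepsilon^2\beta=-\frac13$, and take
$\varepsilon y_i$ as the new variables $y_i$. Then $\varepsilon D$ becomes
$D_0=3y\partial_x-\frac23x^2\partial_y$, and $\bar v$ is a solution of
\begin{equation}\label{ode}
D_0^2\phi=-\tfrac13(k+1)(k+2)\,x\phi .
\end{equation}
Let $x^ay^b$ be the monomial with the largest $b$ in a nonzero solution $\phi$
of spin $k+1$. It contributes $9a(a-1)x^{a-2}y^{b+2}$ to $D_0^2\phi$, and
nothing can cancel this term. So $a\le1$, which determines the monomial. Hence
the solutions of spin $k+1$ are all proportional.

For $E=1+x\zeta^2+y\zeta^3$ we have
$D_0E=(1+\frac23x\zeta^2)\partial_\zeta E-2x\zeta E$. Therefore
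\[
D_0f_j=(j+1)f_{j+1}+\tfrac23(j-1-k)xf_{j-1}.
\]
The coefficient of $\zeta^{k+2}$ in
$E\,\partial_\zeta E^\kappa=\kappa E^\kappa\partial_\zeta E$ gives
$f_{k+3}=-\frac13xf_{k+1}$. Hence
\[
D_0f_{k+1}=(k+2)f_{k+2},\qquad D_0f_{k+2}=-\tfrac13(k+1)xf_{k+1},
\]
and $f_{k+1}$ solves \eqref{ode}. So the images of $v$ and $W_{-1}v$ are
nonzero multiples of $f_{k+1}$ and $f_{k+2}$.
\end{proof}

It remains to bound $J_\infty R$ from above. The vertex algebra plays no role
in this, and the statements from here to Theorem~\ref{fin} hold for all
$k\ge1$ not divisible by $3$. Set $\ell=\lfloor k/3\rfloor$ and
\[
B=\C[x,y]/(x^ay^b\mid a+3b\ge k),\qquad
d=\dim B=\sum_{b=0}^\ell(k-3b)=\frac{(k+1)(k+2)}6 .
\]
The leading term of a polynomial in $x,y$ of a given spin is its monomial of
highest degree in $y$.

\begin{lemma}\label{lead}
Every monomial $x^ay^b$ with $a+3b\ge k$ is the leading term of an element of
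the ideal $(f_{k+1},f_{k+2})$.
\end{lemma}

\begin{proof}
Define $g_n$ by
$(1+y\zeta-\frac1{27}x^3\zeta^2)^\kappa=\sum g_n\zeta^n$. Since
$\kappa\notin\Z$, the leading term of $g_n$ is $y^n$.

Let $e\in\{1,2\}$. Exactly one of the polynomials $g_{\ell+1}$ and
$x^{k-3\ell}g_\ell$ has spin $k+e$. By the multinomial formula, every monomial
of that spin occurs both in this polynomial and in $f_{k+e}$. Moreover, in
both of them the coefficient of $x^{a-3}y^{b+2}$ is the coefficient of
$x^ay^b$ multiplied by
\[
\frac{-3a(a-e)}{(b+1)(b+2)} .
\]
Hence $(f_{k+1},f_{k+2})=(g_{\ell+1},x^{k-3\ell}g_\ell)$. Now
\[
(n+1)g_{n+1}=(\kappa-n)yg_n-\tfrac1{27}(2\kappa-n+1)x^3g_{n-1},
\]
and $2\kappa\notin\Z$. So by descending induction the ideal contains
$x^{k-3b}g_b$ for all $0\le b\le\ell$.
\end{proof}

Fix $r\ge1$ and distinct complex numbers $z_1,\dots,z_r$, and set
$\pi(z)=\prod_j(z-z_j)$. Let $\cS_r=\C[x_i,y_i\mid0\le i<r]$. When we work in
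$\cS_r$, the series $x(z)$ and $y(z)$ are truncated to polynomials of degree
$<r$. Their values $x(z_j)$, $y(z_j)$ are free generators of $\cS_r$. By
imposing the relations of $R$, or of $B$, on each pair $x(z_j),y(z_j)$, we
present $R^{\otimes r}$ and $B^{\otimes r}$ as quotients of $\cS_r$. In any
such quotient we denote by $\Phi^m$ the span of the monomials of order
$\ge m$.

We first consider one of the two sets of variables. Let
$\mathbf l=(l_1,\dots,l_r)\in\Z_{\ge0}^r$ and $n_i=\#\{j\mid l_j\ge i\}$.
Filter the algebra $\C[t_1,\dots,t_r]/(t_j^{l_j+1})$ by giving degree $i$ to
the generator $e_i=\sum_jz_j^it_j$. The associated graded space is the fusion
product of the $\mathfrak{sl}_2$-modules of dimensions $l_j+1$. By \cite{FL}
and \cite{FF} its Hilbert series is
\begin{equation}\label{fusion}
\chi_{\mathbf l}(s,q)=\sum_{j_1,j_2,\ldots\ge0}\ \prod_{i\ge1}
s^{j_i}q^{j_i(n_{i+1}-j_{i+1})}\qb{n_i-n_{i+1}+j_{i+1}}{j_i}.
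\end{equation}
Here $s$ counts the degree in the $t_j$, and $j_i=0$ when $n_i=0$. As an
$\mathfrak{sl}_2$-character, this series satisfies
\begin{equation}\label{sym}
\chi_{\mathbf l}(s,q)=s^{|\mathbf l|}\chi_{\mathbf l}(s^{-1},q).
\end{equation}

\begin{lemma}\label{one}
The associated graded space of $\C[x_0,\dots,x_{r-1}]/(x(z_j)^{l_j+1})$ with
respect to $\Phi$ has the Hilbert series
\[
S_{\mathbf l}(s,q)=\chi_{\mathbf l}(sq^{r-1},q^{-1})
=\sum_{N_1\ge N_2\ge\cdots}\ \prod_{i\ge1}
s^{N_i}q^{N_i(N_i-1+r-n_i)}\qb{n_i-N_{i+1}}{N_i-N_{i+1}},
\]
where $0\le N_i\le n_i$.
\end{lemma}

\begin{proof}
Set $t_j=x(z_j)/\pi'(z_j)$. By Lagrange's formula $x_{r-1-i}$ equals $e_i$
plus a linear combination of $e_0,\dots,e_{i-1}$. This gives the first
equality. For the second, apply \eqref{sym} to \eqref{fusion} and set
$N_i=n_i-j_i$.
\end{proof}

Let $\mu$ denote a partition $\ell\ge\mu_1\ge\dots\ge\mu_r\ge0$. Set
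$M_i=\#\{j\mid\mu_j\ge i\}$ and
\[
C_\mu(q)=\frac{q^{\sum_iM_i(M_i-1)}\,(q)_r}
{(q)_{r-M_1}(q)_{M_1-M_2}\cdots(q)_{M_\ell}} .
\]
Let $U=\C[y_0,\dots,y_{r-1}]/(y(z_j)^{\ell+1})$. By Lemma~\ref{one} the
Hilbert series of $\gr_\Phi U$ is $\sum_\mu s^{|\mu|}C_\mu(q)$. We have
$U=\bigoplus U_\mu$, where $U_\mu$ is spanned by the monomials
$\prod_jy(z_j)^{b_j}$ such that $\mathbf b$ is a rearrangement of $\mu$. We
order the partitions of a given number lexicographically.

\begin{lemma}\label{tri}
There is a basis $\{\omega_{\mu,i}\}$ of $U$, and there are integers
$m_{\mu,i}$, such that
\[
\omega_{\mu,i}\in\Phi^{m_{\mu,i}}\cap\bigoplus_{\nu\ge\mu,\ |\nu|=|\mu|}U_\nu,
\qquad\sum_iq^{m_{\mu,i}}=C_\mu(q).
\]
\end{lemma}

\begin{proof}
We construct the dual basis by using the symmetric polynomials of \cite{SF}.
Split $n=|\mu|$ variables into groups $X_1,\dots,X_\ell$ of sizes
$M_1,\dots,M_\ell$. Let $f$ be the symmetrization of
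\[
\prod_{i=1}^\ell\delta(X_i)^2\psi_i(X_i),
\]
where $\delta$ is the Vandermonde determinant and the $\psi_i$ are homogeneous
symmetric polynomials. Since $f$ vanishes when $\ell+1$ variables coincide,
\[
\xi_f\bigl(y(z_{j_1})\cdots y(z_{j_n})\bigr)=f(z_{j_1},\dots,z_{j_n})
\]
defines a functional on the part of $U$ of degree $n$.

A term of $f$ can be nonzero only if no group contains the same point twice.
Hence $\xi_f$ vanishes on $U_\nu$ for $\nu>\mu$. On a monomial in $U_\mu$ with
exponents $\mathbf b$, the group $X_i$ must receive the points
$Z_i=\{z_j\mid b_j\ge i\}$. So the value of $\xi_f$ there is a positive
multiple of $\prod_i\delta(Z_i)^2\psi_i(Z_i)$, the factor depending only on
$\mu$.

Consider the polynomials in $r$ variables which are invariant under the
stabilizer of $\mu$. They form a free module over the symmetric polynomials,
and the generating function of a homogeneous basis is the $q$-multinomial
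coefficient in $C_\mu$. We can choose such a basis among the products
$\prod_i\psi_i$, with $\psi_i$ symmetric in the first $M_i$ variables. Since
the $z_j$ are distinct, it gives a basis of the functions on the set of
rearrangements of $\mu$. In this way we get a triangular basis
$\{\xi_{\mu,i}\}$ of $U^*$, and the degrees $m_{\mu,i}$ of the corresponding
polynomials $f$ have the generating function $C_\mu$.

The polynomial $\xi_f(y(\zeta_1)\cdots y(\zeta_n))$ is the remainder of $f$
modulo $\pi(\zeta_1),\dots,\pi(\zeta_n)$, so its degree is at most $\deg f$.
Hence the functionals with $m_{\mu,i}<m$ vanish on $\Phi^m$. By
Lemma~\ref{one} their number equals the codimension of $\Phi^m$, so $\Phi^m$
is their common kernel. The dual basis therefore has the required properties.
\end{proof}

Set $\mathbf l(\mu)=(k-1-3\mu_j)_{j=1}^r$ and
\[
P_r(s,t;q)=\sum_\mu t^{|\mu|}C_\mu(q)S_{\mathbf l(\mu)}(s,q).
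\]
Counted with multiplicities, $P_r$ has $d^r$ terms $s^at^bq^m$.

\begin{proposition}\label{span}
To each term $s^at^bq^m$ of $P_r$ one can assign a monomial in $\cS_r$ of
degree $a$ in the $x_i$, degree $b$ in the $y_i$ and order at least $m$, in
such a way that the resulting set $\M_r$ is a basis of $B^{\otimes r}$ and
spans $R^{\otimes r}$.
\end{proposition}

\begin{proof}
We have
\[
B^{\otimes r}=\bigoplus_{\mathbf b}A_{\mathbf b}\prod_jy(z_j)^{b_j},\qquad
A_{\mathbf b}=\C[x_0,\dots,x_{r-1}]/(x(z_j)^{k-3b_j}).
\]
For each $\mu$ choose polynomials $\tau_{\mu,j}$ in the $x_i$, homogeneous in
degree and in order, with the generating function $S_{\mathbf l(\mu)}$. Let
$\mathbf b$ be a rearrangement of $\mu$. By Lemma~\ref{one}, the choices which
give a basis of $A_{\mathbf b}$ form a nonempty Zariski open set. So one choice
serves all rearrangements.

By Lemma~\ref{tri} the components of the $\omega_{\mu,i}$ in $U_\mu$ form a
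basis of $U_\mu$. By triangularity, the products $\omega_{\mu,i}\tau_{\mu,j}$
form a basis of $B^{\otimes r}$. Each product is a linear combination of
monomials as in the statement. Since a determinant is multilinear, we can
select one monomial from each product and still have a basis.

Finally, filter $R^{\otimes r}$ by the degree in the $y_i$. By
Lemma~\ref{lead} the associated graded algebra is a quotient of
$B^{\otimes r}$. So $\M_r$ spans $R^{\otimes r}$.
\end{proof}

Our first count is the following:

\begin{lemma}\label{count1}
The mean value of $r(2a+3b)-m$ over the terms $s^at^bq^m$ of $P_r$ is
\begin{equation}\label{mean}
(k-1)r+\binom r2\Bigl(3k+\frac12-\frac{d_2}{d^2}\Bigr),\qquad
\text{where}\quad d_2=\frac16\binom{2k+5}5 .
\end{equation}
\end{lemma}

\begin{proof}
At $q=1$, the summand of $P_r$ with indices $M_i$, $N_i$ counts the $r$-tuples
of nonzero monomials $x^{a_j}y^{b_j}$ of $B$ such that
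\[
M_i=\#\{j\mid b_j\ge i\},\qquad N_i=\#\{j\mid a_j\ge i\}.
\]
For a given $b_j$ the mean of $2a_j+3b_j$ is $k-1$. So the mean of $2a+3b$ is
$(k-1)r$.

Gaussian coefficients are palindromic. Hence the mean of $m$ within one summand
is
\begin{multline*}
\sum_iM_i(M_i-1)+\tfrac12\#\{j<j'\mid b_j\ne b_{j'}\}\\
+\sum_i\bigl(N_i(N_i-1)+N_i(r-n_i)+\tfrac12(N_i-N_{i+1})(n_i-N_i)\bigr).
\end{multline*}
Each product here counts the pairs of distinct indices $j,j'$ which satisfy a
condition on $(a_j,b_j)$ and $(a_{j'},b_{j'})$ alone. So the mean of $m$ over
all terms is $\binom r2\Sigma_k/d^2$, where $\Sigma_k$ is the sum of the
exponents $m$ for $r=2$. It remains to prove that
\begin{equation}\label{sigma}
\Sigma_k=d_2-(k+\tfrac52)d^2 .
\end{equation}

For two $\mathfrak{sl}_2$-modules of dimensions $n\ge n'$, formula
\eqref{fusion} is the graded Clebsch-Gordan rule
$\sum_{i<n'}q^i(s^i+\dots+s^{n+n'-2-i})$. So the exponents of $q$ in
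$S_{(n-1,n'-1)}$ add up to
\[
\sum_{i<n'}\binom{n+n'-1-2i}2=n'\binom n2+\binom{n'+1}3 .
\]
It follows that $\Sigma_k$ is the sum, over all ordered pairs of elements of
$\{k,k-3,\dots,k-3\ell\}$, of
\[
nn'\bigl(\tfrac23(k-n)+\tfrac12(1-\delta_{n,n'})\bigr)
+n'\binom n2+\binom{n'+1}3,
\]
where $n$ is the larger and $n'$ the smaller member of the pair.

Let $d'=d-k=(k-1)(k-2)/6$ be the sum of the elements $n'<k$ of this set. Since
$\binom d2-\binom{d'}2=\binom{k+1}3$, induction shows that the sum of
$\binom{n'+1}3$ over the same elements is $\binom{d'}2$. Hence
\[
\Sigma_k-\Sigma_{k-3}=2d'^2+k^2d'+2\binom{d'}2+k\binom k2+\binom{k+1}3
=\frac{3k^4-4k^3+9k^2-8k}{12},
\]
where $\Sigma_{-2}=\Sigma_{-1}=0$. The right side of \eqref{sigma} also
vanishes for $k=-2,-1$, and its increment from $k-3$ to $k$ is
\[
\frac{4k^4+15k^2+2}6-\frac{5k^4+4k^3+21k^2+8k+4}{12},
\]
which is the same polynomial.
\end{proof}

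We now recall the results on rational Cherednik algebras which we need. Let
$\mathsf L$ be the irreducible quotient of the polynomial representation
$\C[X_1,\dots,X_{3r}]$ of the rational Cherednik algebra of $S_{3r}$ with
parameter $\kappa=k/3$. It is a graded quotient ring of the polynomial ring.
We use the notation of \cite{M} for symmetric functions, and denote by
$\ct(\nu)=n(\nu')-n(\nu)$ the sum of the contents of a partition $\nu$.
\begin{enumerate}
\item[(a)] For each $i$ the coefficient of $\zeta^{kr}$ in
$(1-X_i\zeta)^{-1}\prod_j(1-X_j\zeta)^\kappa$ is a singular polynomial, and so
it vanishes in $\mathsf L$ (\cite{D}, see also \cite{EGL}).
\item[(b)] The module $\mathsf L$ has minimal support, of dimension $r$, and it
is Cohen-Macaulay over the polynomial ring \cite{EGL}.
\item[(c)] Let $h_r(Y_1^3,Y_2^3,\dots)=\sum_\nu c_\nu s_\nu(Y)$. Then the class
of $\mathsf L$ is $\sum_\nu c_\nu[M(\nu)]$, where the $M(\nu)$ are the standard
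modules \cite{EGL}. Hence the algebra $\E=\mathsf L^{S_{3r}}$ has the Hilbert
series
\[
H_r(q)=\sum_{|\nu|=3r}c_\nu\,q^{\kappa\left(\binom{3r}2-\ct(\nu)\right)}
s_\nu(1,q,q^2,\dots).
\]
\end{enumerate}
In \cite{EGL} the reflection representation of dimension $3r-1$ is used. Our
module is the tensor product of theirs with $\C[X_1+\dots+X_{3r}]$.

There is a unique expression
\[
\mathsf E(z):=\prod_{j=1}^{3r}(z-X_j)=\Pi(z)^3+x(z)\Pi(z)+y(z)
\]
with $\Pi$ monic of degree $r$ and $x(z)$, $y(z)$ of degree $<r$. Indeed, $\Pi$
is the polynomial part of $\mathsf E^{1/3}$, and $x$, $y$ are obtained by
division with remainder. Let $\Gamma$ be the polynomial ring generated by the
coefficients of $\Pi$, which have degrees $1,\dots,r$. Then the ring of
symmetric polynomials in the $X_j$ is $\Gamma\otimes\cS_r$. Since $x_i$ and
$y_i$ have degrees $2r-i$ and $3r-i$, a monomial in $\cS_r$ has
\begin{equation}\label{deg}
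\text{degree in $\E$}=r\cdot\text{spin}-\text{order}.
\end{equation}

\begin{lemma}\label{free}
The algebra $\E$ is a finitely generated free $\Gamma$-module. Its fiber
$\E_\pi$ at $\Pi=\pi$ is spanned by $\M_r$.
\end{lemma}

\begin{proof}
Let $E_m$ be the coefficient of $\zeta^m$ in $\prod_j(1-X_j\zeta)^\kappa$, and
$E_{i,m}$ the coefficient of $\zeta^m$ in the series in (a). Then
\[
mE_m=-\kappa\sum_iX_iE_{i,m-1},\qquad E_{i,m}=E_m+X_iE_{i,m-1}.
\]
By (a) and induction, $E_m=0$ in $\E$ for all $m>kr$. In other words, the
expansion of $\mathsf E(z)^\kappa$ at infinity is a polynomial over $\E$.

Since $3\nmid k$, at every point of $\operatorname{Spec}\E$ the polynomial
$\mathsf E$ is a cube, and so equals $\Pi^3$. Hence the $x_i$ and $y_i$ are
nilpotent in $\E$, and $\E$ is finite over $\Gamma$. By (b), the direct summand
$\E$ of $\mathsf L$ is Cohen-Macaulay of dimension $r$. So it is free over
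$\Gamma$.

Over $\E_\pi$ we have
\[
\mathsf E(z)^\kappa=\sum_{j\ge0}f_j(x(z),y(z))\,\pi(z)^{k-j},
\]
and the sum is finite by nilpotency. This rational function is a polynomial.
So for $e=1,2$ the coefficient of $(z-z_i)^{-e}$ in its expansion at $z_i$ is
zero, which means that
\[
\pi'(z_i)^{-e}f_{k+e}(x(z_i),y(z_i))+\text{terms of higher spin}=0 .
\]
Hence the associated graded algebra of $\E_\pi$, with respect to the finite
decreasing filtration by spin, is a quotient of $R^{\otimes r}$. Now apply
Proposition~\ref{span}.
\end{proof}

Our second count gives the same number as the first:

\begin{lemma}\label{count2}
The rank of $\E$ over $\Gamma$ is $d^r$, and the mean degree of the elements of
a homogeneous basis is given by \eqref{mean}.
\end{lemma}

\begin{proof}
The generating function of a homogeneous basis is $(q)_rH_r(q)$. We expand it
at $q=e^{-\hbar}$. Define a linear functional on symmetric functions by
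\[
\Theta(s_\nu)=q^{-\kappa\ct(\nu)}s_\nu(q^{1/2},q^{3/2},\dots).
\]
Let $\mathsf p_a$ be the power sums. Recall that $s_\nu$ is an eigenvector,
with eigenvalue $\ct(\nu)$, of the cut-and-join operator $\mathsf C+\mathsf J$,
where
\[
\mathsf C=\tfrac12\sum_{a,b}(a+b)\mathsf p_a\mathsf p_b
\frac{\partial}{\partial\mathsf p_{a+b}},\qquad
\mathsf J=\tfrac12\sum_{a,b}ab\,\mathsf p_{a+b}
\frac{\partial^2}{\partial\mathsf p_a\partial\mathsf p_b}.
\]
The operator $\mathsf C$ raises the number of factors by one, and $\mathsf J$
lowers it by one. Hence $\hbar^n\Theta(\mathsf p_{a_1}\cdots\mathsf p_{a_n})$
is the value of
\[
e^{\kappa(\mathsf C+\hbar^2\mathsf J)}\mathsf p_{a_1}\cdots\mathsf p_{a_n}
\qquad\text{at}\qquad
\mathsf p_a=\frac{\hbar}{2\sinh(a\hbar/2)}=\frac1a+O(\hbar^2).
\]
Since $\mathsf C$ is a derivation, this value is
$\theta_{a_1}\cdots\theta_{a_n}+O(\hbar^2)$, where
$\theta_a=\lim_{\hbar\to0}\hbar\,\Theta(\mathsf p_a)$.

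The expansion of $\mathsf p_a$ in hook Schur functions and the $q$-binomial
theorem show that, up to a power of $q$,
\[
\Theta(\mathsf p_a)=\frac1{(q)_a}\prod_{i=1}^{a-1}(1-q^{\kappa a+i}).
\]
So $\theta_a=\frac1a\binom{\kappa a+a-1}{a-1}$. In particular $\theta_3=d$ and
$\theta_6=d_2$. Now
\[
r!\,h_r(Y_1^3,Y_2^3,\dots)=\mathsf p_3^r+\binom r2\mathsf p_3^{r-2}\mathsf p_6
+\text{terms with at most $r-2$ factors},
\]
and $(q)_r=q^{r(r+1)/4}\,r!\,\hbar^r(1+O(\hbar^2))$. Therefore
\[
(q)_rH_r(q)=q^{\kappa\binom{3r}2-\frac{3r}2+\frac{r(r+1)}4}
\Bigl(d^r+\binom r2d^{r-2}d_2\,\hbar+O(\hbar^2)\Bigr).
\]
The exponent of $q$ equals $(k-1)r+\binom r2(3k+\frac12)$, and the lemma
follows.
\end{proof}

By comparing the two counts we obtain a finite form of the character formula:

\begin{theorem}\label{fin}
The set $\M_r$ is a basis of $\E$ over $\Gamma$, and
\[
P_r(q^2,q^3;q)=\sum_{\sigma\in S_3}\ \sum_{\lambda\in\sigma\rho+3Q}
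\frac{\sgn(\sigma)\,q^{\frac{k+3}6(|\lambda|^2-2)-(\lambda,\rho)+2}\,(q)_r}
{(q)_{r+1+\lambda_1}(q)_{r+1+\lambda_2}(q)_{r+1+\lambda_3}} .
\]
\end{theorem}

\begin{proof}
Express the $d^r$ elements of $\M_r$ in a homogeneous basis of $\E$. The
determinant is a homogeneous element of $\Gamma$, and it is not zero by
Lemma~\ref{free}. Its degree is the sum of the degrees in $\M_r$ minus the sum
of the degrees in the basis.

By \eqref{deg}, the monomial assigned to the term $s^at^bq^m$ has degree at
most $r(2a+3b)-m$. So Lemmas~\ref{count1} and~\ref{count2} show that the degree
of the determinant is at most zero. Hence the determinant is a nonzero
constant, $\M_r$ is a basis, and each of its monomials has order exactly $m$.
Thus
\[
(q)_rH_r(q)=P_r(q^{2r},q^{3r};q^{-1}).
\]
By Lemma~\ref{one} and \eqref{sym} we have
$S_{\mathbf l}(q^{2r},q^{-1})=q^{(r+1)|\mathbf l|}S_{\mathbf l}(q^{-2},q^{-1})$.
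Since $|\mathbf l(\mu)|=(k-1)r-3|\mu|$, the right side above equals
$q^{(k-1)r(r+1)}P_r(q^{-2},q^{-3};q^{-1})$.

Now substitute $s_\nu(1,q,\dots)=q^{n(\nu)}/\prod_h(1-q^h)$, where $h$ runs
over the hook lengths of $\nu$, and replace $q$ by $q^{-1}$. We get
\begin{gather*}
P_r(q^2,q^3;q)=(q)_r\sum_\nu\frac{c_\nu\,q^{e(\nu)}}{\prod_h(1-q^h)},\\
e(\nu)=(k-\tfrac32)r(r+1)+3r+n(\nu')
+\kappa\Bigl(\ct(\nu)-\binom{3r}2\Bigr).
\end{gather*}

By the Cauchy identity $c_\nu=s_\nu(1,\omega,\omega^2)$, where $\omega$ is a
primitive cube root of unity. So only partitions with at most three parts
occur. Write them as $\nu=(r,r,r)+\lambda-\rho$, with $\lambda\in Q$ and
$\lambda_1>\lambda_2>\lambda_3\ge-r-1$. The bialternant formula gives
$c_\nu=\sgn(\sigma)$ if $\lambda\in\sigma\rho+3Q$, and $c_\nu=0$ if there is no
such $\sigma$. Moreover,
\[
n(\nu')=3\binom r2+\tfrac12|\lambda-\rho|^2,\qquad
n(\nu)=3r-(\lambda-\rho,\rho),
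\]
so that $e(\nu)=\frac{k+3}6(|\lambda|^2-2)-(\lambda,\rho)+2$. Finally,
\[
\frac1{\prod_h(1-q^h)}
=\frac{\prod_{i<j}(1-q^{\lambda_i-\lambda_j})}{\prod_i(q)_{r+1+\lambda_i}},
\qquad
q^{-(\lambda,\rho)}\prod_{i<j}(1-q^{\lambda_i-\lambda_j})
=\sum_{\sigma\in S_3}\sgn(\sigma)q^{-(\sigma\lambda,\rho)} .
\]
The last formula turns the sum over decreasing $\lambda$ into the sum in the
statement.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{notfree} we may assume that $(p,p')=(3,k+3)$. As
$r\to\infty$, the right side in Theorem~\ref{fin} tends coefficientwise to the
right side of \eqref{char}. Hence
\begin{equation}\label{limit}
\lim_{r\to\infty}P_r(q^2,q^3;q)=\ch V .
\end{equation}

Fix $n$, and let $A$ be the quotient of $J_\infty R$ by the elements of weight
$>n$. For $r>n$ the variables $x_i$, $y_i$ with $i\ge r$ vanish in $A$. So the
map $\cS_r\to A$ is surjective, and it sends $f_{k+1}(x(z_j),y(z_j))$ and
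$f_{k+2}(x(z_j),y(z_j))$ to zero. Hence $A$ is a quotient of $R^{\otimes r}$,
and it is spanned by the monomials in $\M_r$ of weight $\le n$. Their number is
at most the sum of the coefficients of $1,q,\dots,q^n$ in $P_r(q^2,q^3;q)$. By
\eqref{limit},
\[
\sum_{j\le n}\dim(J_\infty R)_j\le\sum_{j\le n}\dim V_j .
\]
So the surjection $J_\infty R\to\gr V$ of Proposition~\ref{rel} is an
isomorphism. Its part of order zero identifies $R$ with the $C_2$-algebra of
$V$, and $V$ is classically free.
\end{proof}

\section*{A family of combinatorial identities}

Let $k\ge2$ be an integer not divisible by $3$, and let
$\ell=\lfloor k/3\rfloor$. We consider partitions whose parts have the colors
\[
1,\dots,k-1,\qquad\underline1,\dots,\underline\ell .
\]
One may think of the color $a$ as the field $x(z)^a$, and of the color
$\underline b$ as the field $y(z)^b$. For such a partition let $n_a$ be the
number of parts of color $a$, and $m_b$ the number of parts of color
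$\underline b$. We write $j_+=\max(j,0)$.

\begin{thmB}
Consider the partitions of $n$ in two colors, in which the parts of the first
color are not congruent to $0,\pm1$, and the parts of the second color are not
congruent to $0,\pm1,\pm2$, modulo $k+3$. Their number equals the number of
partitions of $n$ in the colors $a$, $\underline b$ such that
\begin{enumerate}
\item any two parts of color $a$ differ by at least $2a$, and any two parts of
color $\underline b$ differ by at least $2b$;
\item each part of color $\underline b$ is at least
$3b+2b\sum_{b'>b}m_{b'}$;
\item each part of color $a$ is at least
$2a+2a\sum_{a'>a}n_{a'}+\sum_b(a+3b-k+1)_+\,m_b$.
\end{enumerate}
Equivalently, with $N_a=n_a+\dots+n_{k-1}$ and $M_b=m_b+\dots+m_\ell$,
\begin{multline*}
\sum_{n_a,\,m_b\ge0}
\frac{q^{\sum_a(N_a^2+N_a)+\sum_b(M_b^2+2M_b)+\sum_{a,b}(a+3b-k+1)_+n_am_b}}
{(q)_{n_1}\cdots(q)_{n_{k-1}}(q)_{m_1}\cdots(q)_{m_\ell}}\\
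=\prod_{j\not\equiv0,\pm1\ (k+3)}\frac1{1-q^j}
\prod_{j\not\equiv0,\pm1,\pm2\ (k+3)}\frac1{1-q^j}.
\end{multline*}
\end{thmB}

\begin{proof}
Fix the numbers $n_a$ and $m_b$. The exponent of $q$ on the left is the size of
the smallest partition satisfying (1)--(3). Every other such partition is
obtained from it by adding, in each color, an ordinary partition with at most
$n_a$, respectively $m_b$, parts. So the two statements are equivalent.

Let $\mu$ have $m_b$ parts equal to $b$, and consider the summand of
$P_r(q^2,q^3;q)$ with indices $\mu$ and $N_1,\dots,N_{k-1}$. For $i\le k-1$,
the number denoted by $r-n_i$ in Lemma~\ref{one} is
$\sum_{b:\,i+3b\ge k}m_b$, which does not depend on $r$. Moreover,
\[
\sum_iN_i\sum_{b:\,i+3b\ge k}m_b=\sum_{a,b}(a+3b-k+1)_+n_am_b .
\]
As $r\to\infty$, the Gaussian coefficients in $S_{\mathbf l(\mu)}$ tend to
$1/(q)_{N_i-N_{i+1}}$, and the $q$-multinomial coefficient in $C_\mu$ tends to
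$1/\prod_b(q)_{m_b}$. Hence the left side of the identity is the limit of
$P_r(q^2,q^3;q)$. By Theorem~\ref{fin} and the denominator identity used in
\eqref{prod}, this limit is the right side.
\end{proof}

\begin{remark}
For $k=2$ Theorem~B is the second Rogers-Ramanujan identity. The results of
\cite{EGL} hold with $3$ replaced by any $n\ge2$, so they are also available
for the minimal models $(n,n+k)$ of the algebra $\W_n$. What is special to
$n=3$ is the simple description of the leading terms in Lemma~\ref{lead}, on
which the first count rests. We do not have a substitute for it when
$n,k\ge4$, and we make no claim about classical freeness in those cases.
\end{remark}

\begin{thebibliography}{FKW}

\bibitem[ASW]{ASW} G.~E.~Andrews, A.~Schilling and S.~O.~Warnaar,
\emph{An $A_2$ Bailey lemma and Rogers-Ramanujan-type identities},
J. Amer. Math. Soc. \textbf{12} (1999), 677--702.

\bibitem[A1]{A1} T.~Arakawa, \emph{Representation theory of $\W$-algebras},
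Invent. Math. \textbf{169} (2007), 219--320.

\bibitem[A2]{A2} T.~Arakawa, \emph{A remark on the $C_2$-cofiniteness
condition on vertex algebras}, Math. Z. \textbf{270} (2012), 559--575.

\bibitem[AD]{AD} T.~Arakawa and X.~Dai, \emph{Classical freeness of affine
vertex algebras of $\mathfrak{sl}_2$ at boundary admissible levels},
arXiv:2609.33348.

\bibitem[BMS]{BMS} C.~Bruschek, H.~Mourtada and J.~Schepers, \emph{Arc spaces
and the Rogers-Ramanujan identities}, Ramanujan J. \textbf{30} (2013), 9--38.

\bibitem[C]{C} \emph{A counterexample to classical freeness at a boundary
admissible level}, arXiv:2612.24660.

\bibitem[D]{D} C.~F.~Dunkl, \emph{Intertwining operators and polynomials
associated with the symmetric group}, Monatsh. Math. \textbf{126} (1998),
181--209.

\bibitem[EH]{EH} J.~van Ekeren and R.~Heluani, \emph{Chiral homology of
elliptic curves and the Zhu algebra}, Comm. Math. Phys. \textbf{386} (2021),
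495--550.

\bibitem[EGL]{EGL} P.~Etingof, E.~Gorsky and I.~Losev, \emph{Representations
of rational Cherednik algebras with minimal support and torus knots},
Adv. Math. \textbf{277} (2015), 124--180.

\bibitem[FF]{FF} B.~Feigin and E.~Feigin, \emph{$Q$-characters of the tensor
products in $\mathfrak{sl}_2$-case}, Mosc. Math. J. \textbf{2} (2002),
567--588.

\bibitem[FFW]{FFW} B.~Feigin, O.~Foda and T.~A.~Welsh, \emph{Andrews-Gordon
type identities from combinations of Virasoro characters}, Ramanujan J.
\textbf{17} (2008), 33--52.

\bibitem[FFr]{FFr} B.~Feigin and E.~Frenkel, \emph{Coinvariants of nilpotent
subalgebras of the Virasoro algebra and partition identities},
Adv. Soviet Math. \textbf{16}, Part 1 (1993), 139--148.

\bibitem[FL]{FL} B.~Feigin and S.~Loktev, \emph{On generalized Kostka
polynomials and the quantum Verlinde rule}, Amer. Math. Soc. Transl. Ser. 2
\textbf{194} (1999), 61--79.

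\bibitem[FKW]{FKW} E.~Frenkel, V.~Kac and M.~Wakimoto, \emph{Characters and
fusion rules for $\W$-algebras via quantized Drinfeld-Sokolov reduction},
Comm. Math. Phys. \textbf{147} (1992), 295--328.

\bibitem[K]{K} V.~G.~Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed.,
Cambridge Univ. Press, Cambridge, 1990.

\bibitem[Ka]{Ka} S.~Kanade, \emph{Coloured $\mathfrak{sl}_r$ invariants of
torus knots and characters of $\W_r$ algebras}, Lett. Math. Phys.
\textbf{113} (2023).

\bibitem[KLS]{KLS} M.~J.~Kang, C.~Lawrie and J.~Song, \emph{Index from a
point}, preprint, 2025.

\bibitem[L]{L} H.~Li, \emph{Abelianizing vertex algebras}, Comm. Math. Phys.
\textbf{259} (2005), 391--411.

\bibitem[M]{M} I.~G.~Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford Univ. Press, Oxford, 1995.

\bibitem[MP]{MP} A.~Meurman and M.~Primc, \emph{A basis of the basic
$\mathfrak{sl}(3,\C)^\sim$-module}, Commun. Contemp. Math. \textbf{3} (2001),
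593--614; arXiv:math/9812029.

\bibitem[SF]{SF} A.~V.~Stoyanovsky and B.~L.~Feigin, \emph{Functional models
for representations of current algebras and semi-infinite Schubert cells},
Funct. Anal. Appl. \textbf{28} (1994), 55--72.

\bibitem[W]{W} S.~O.~Warnaar, \emph{The $A_2$ Andrews-Gordon identities and
cylindric partitions}, Trans. Amer. Math. Soc. Ser. B \textbf{10} (2023),
715--765.

\bibitem[Z]{Z} A.~B.~Zamolodchikov, \emph{Infinite additional symmetries in
two-dimensional conformal quantum field theory}, Theoret. and Math. Phys.
\textbf{65} (1985), 1205--1213.

\end{thebibliography}

\end{document}
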